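\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm2}{Theorem}
\theoremstyle{definition}
\newtheorem*{defi}{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\def\nt{\noindent}
\def\bC{\mathbb C}\def\bG{\mathbb G}\def\bP{\mathbb P}
\def\bQ{\mathbb Q}\def\bR{\mathbb R}\def\bZ{\mathbb Z}
\def\cA{\mathcal A}\def\cC{\mathcal C}\def\cE{\mathcal E}
\def\cF{\mathcal F}\def\cG{\mathcal G}\def\cM{\mathcal M}
\def\cN{\mathcal N}\def\cO{\mathcal O}\def\cP{\mathcal P}
\def\cX{\mathcal X}\def\cY{\mathcal Y}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\Pic}{Pic}
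\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\GL}{GL}

\begin{document}

\title[Birational types of Bridgeland-stable moduli spaces]
{Birational Types of Bridgeland-stable Moduli Spaces when $-K$ is Nef}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe wall-crossing for the Arcara--Bertram stability conditions on a
smooth projective complex surface $S$ whose anticanonical class is nef and not
numerically trivial. For any class $v$ with $(r,K_S\cdot c_1)\ne(0,0)$, the
non-empty moduli spaces of stable objects are smooth, irreducible and birational
to each other. If, in addition, $S$ is rational, we identify the birational type:
it is that of tuples of $m\times m$ matrices up to conjugation, where $m$ is the
divisibility of $v$. In particular, the moduli spaces for primitive classes are
rational. This includes the moduli spaces of stable sheaves for every polarization.
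\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $S$ be a smooth complex projective surface. A pair of $\bR$-divisors $D,F$,
with $F$ ample, determines a central charge:
$$Z_{D,F}(E)=-\int_S e^{-(D+iF)}\ch(E)$$
and a heart $\cA_{D,F}$, obtained by tilting coherent sheaves at the $F$-slope
$D\cdot F$. These form a stability condition $\sigma_{D,F}$ \cite{Bri,AB}. For a
numerical class $v=(r,c_1,\ch_2)$, let $M^s_\sigma(v)$ be the moduli space of
$\sigma$-stable objects of class $v$ in the heart.

\medskip

The main theorem of Arcara and Bertram \cite{AB} concerns a K3 surface with
$\Pic(S)=\bZ[H]$, the class $(0,H,H^2/2)$, and the stability conditions
$\sigma_{H/2,tH}$ with $t>1/6$. Away from the walls, they obtain smooth, proper,
fine moduli spaces, all birational to the relative Jacobian. Smoothness and
birational invariance have since been proved for all primitive classes on K3
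surfaces by Bayer and Macr\`i \cite{BM1,BM2}, and on abelian surfaces by Yoshioka
\cite{Yos}. Projectivity is now known on every surface \cite{MY,NTT1,NTT2}. On the
plane, birational invariance is due to Li and Zhao \cite{LZ1}, following
\cite{ABCH}.

\medskip

In this paper, $K$-triviality is replaced by nefness of $-K_S$, with no
restriction on the Picard group, the polarization or the parameter $t$. Call a
class {\it null} if $r=0$ and $K_S\cdot c_1=0$.

\begin{thm}\label{main}
Suppose $-K_S$ is nef and not numerically trivial. Let $v$ be a non-null class,
let $m$ be the largest integer dividing $v$ in the numerical Grothendieck group,
and let $\sigma$ range over the $\sigma_{D,F}$ for which
$M^s_\sigma(v)\ne\emptyset$.
\begin{enumerate}
\item[(a)] $M^s_\sigma(v)$ is smooth and irreducible of dimension $1-\chi(v,v)$.
\item[(b)] Its birational type does not depend on $\sigma$.
\item[(c)] If $S$ is rational, then $M^s_\sigma(v)$ is birational to the space of
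$g$-tuples of $m\times m$ matrices up to simultaneous conjugation, where
$g=1-\chi(v,v)/m^2$.
\end{enumerate}
\end{thm}

The rational surfaces in question are the del Pezzo and weak del Pezzo surfaces,
the relatively minimal rational elliptic surfaces, and the other blow-ups of the
plane in nine points with $-K_S$ nef. The known results on matrix invariants
(see \cite{Sch2}) give:

\begin{cor}\label{rational}
On such a rational surface, $M^s_\sigma(v)$ is rational if $m\le4$ and stably
rational if $m$ divides $420$. If $v$ is primitive and $\sigma$ is on no wall,
then $M^s_\sigma(v)$ is a smooth, projective, rational, fine moduli space.
\end{cor}

This applies to the class $(0,H,H^2/2)$ for any primitive ample $H$. It also
applies to the moduli of Gieseker-stable sheaves for an arbitrary polarization.
For vector bundles on $\bP^2$, part (c) is a theorem of Schofield \cite{Sch3},
which is the closest earlier result. On other rational surfaces, the rationality
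theorems that we know of restrict the polarization or the Chern classes; see for
example \cite{Got,CM}.

\medskip

Parts (b) and (c) are the main results. The smoothness in (a) rests on a
comparison of phases that goes back to Bayer and was developed by Li and Zhao
\cite{LZ1,LZ2} and, for nef $-K_S$, by Mozgovoy \cite[\S7]{Moz}. For sheaves,
irreducibility was proved by Walter \cite{Wal} under a condition on the
polarization, and by G\'omez \cite{Gom} in rank two on del Pezzo surfaces.

\medskip

The source of the matrices can be seen on $\bP^1\times\bP^1$. A general set $Z$ of
$n$ points lies on $n$ fibers $f_i$ of a ruling, which gives:
$$0\to\cO_S(-nf)\to\mathcal I_Z\to\bigoplus_i\cO_{f_i}(-1)\to0.$$
There is a wall on which all these objects have the same phase, and beyond it
nothing is stable. The quotient is recorded by an $n\times n$ matrix with distinct
eigenvalues, and the extension by two covectors. So the Hilbert scheme is
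birational to a moduli space of quiver representations.

\medskip

We will show that a wall either preserves the birational type or collapses the
moduli space in this manner. On a rational surface, we then steer the stability
condition toward a ruling until a collapse occurs. The path is chosen so that the
stable factors on the collapsing wall are simpler than $v$. Induction and
Schofield's theorem on quivers \cite{Sch2} finish the proof.

\section{Stability Conditions and Their Slices}

From now on $N:=-K_S$ is nef and not numerically trivial. Then $S$ is either
rational, or else a minimal ruled surface over an elliptic curve, in which case
$N^2=0$. We write $K$ for the canonical bundle and $\Lambda$ for the numerical
Grothendieck group. The Euler form on $\Lambda$ is unimodular, and Riemann--Roch
reads:
\begin{equation}\label{RR}
\chi(w,w')=rr'\chi(\cO_S)+\tfrac12\kappa(w,w')-\Delta(w,w'),
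\end{equation}
$$\kappa(w,w')=N\cdot(rc_1'-r'c_1),\qquad
\Delta(w,w')=c_1\cdot c_1'-r\ch_2'-r'\ch_2.$$
Put $\Delta(w)=\Delta(w,w)$. For an $\bR$-divisor $P$, put $c^P=c_1-rP$ and
$\ch_2^P=\ch_2-P\cdot c_1+rP^2/2$.

\medskip

We will use the following known facts.

\medskip

(S1) The $\sigma_{D,F}$ have the support property on $\Lambda$ and vary
continuously with $(D,F)$. Semistable objects satisfy
$(F\cdot c^D)^2\ge 2F^2r\ch_2^D$ \cite[Theorems 6.10 and 6.13]{MS}.

\medskip

(S2) The semistable objects of a given class and phase form a finite type open
substack of the stack of complexes of \cite{Lie}, with a projective good moduli
space. The stable objects form a $\bG_m$-gerbe over an open subscheme. See
\cite{Tod,AHLH} and, for projectivity, \cite[Theorem A]{MY} or
\cite[Corollary 2.5]{NTT2}.

\medskip

(S3) Fix rational $D,H$ and a class with $r\ge0$ and $H\cdot c^D>0$. For $t\gg0$,
the $\sigma_{D,tH}$-stable objects of this class are the $(D-K_S/2)$-twisted
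$H$-Gieseker-stable sheaves \cite[\S14]{Bri}, \cite{BeM}.

\medskip

(S4) The functor $R\mathcal{H}om(-,K)[1]$ takes $\sigma_{D,F}$-stable objects of
phase in $(0,1)$ to $\sigma_{K_S-D,F}$-stable objects of phase in $(0,1)$
\cite{Mar}.

\medskip

(S5) A line bundle $L$ is $\sigma_{D,F}$-stable if $c_1(L)-D$ is rational and is a
positive multiple of $F$ \cite[Corollary 3.11]{BMS}.

\begin{defi}
For an $\bR$-divisor $P$ and $\rho>0$, consider the linear form:
$$\theta=\theta_{P,\rho}:=\ch_2^P-\tfrac12\rho^2r.$$
If $F$ is ample with $F^2=\rho^2$, then $Z_{P,F}=-\theta+iF\cdot c^P$. The
{\it slice} $\cP_\theta$ is the category of $\sigma_{P,F}$-semistable objects of
phase $1/2$. It is abelian of finite length, and we call its simple objects
{\it $\theta$-stable}.
\end{defi}

\begin{lem}\label{slice}
The slice $\cP_\theta$ does not depend on $F$. For any $(D,F)$ and $0<\phi<1$, the
category of $\sigma_{D,F}$-semistable objects of phase $\phi$ is one of the
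$\cP_\theta$.
\end{lem}

\begin{proof}
Take a path of stability conditions $\sigma_s$ and phases $\phi_s$ along which the
hyperplane $Z_s^{-1}(\bR e^{i\pi\phi_s})\subset\Lambda_\bR$ is constant. The set of
$s$ for which a given object is semistable of phase $\phi_s$ is closed. It is also
open, since the stable factors stay stable of phase $\phi_s$. So the category of
such objects is constant.

Varying $F$ gives the first statement. For the second, put $\nu=-\cot\pi\phi$. The
hyperplane is the kernel of:
$$\ch_2^D-\tfrac12F^2r-\nu F\cdot c^D=\theta_{P,\rho},\qquad
P=D+\nu F,\quad\rho^2=(1+\nu^2)F^2.$$
Now move $\nu$ to $0$, keeping $P$, $\rho$ and the ray of $F$ fixed.
\end{proof}

\begin{cor}\label{bog}
If $0\ne E\in\cP_\theta$, then for {\bf every} ample $\bR$-divisor $H$:
$$H\cdot c^P(E)>0\quad\mbox{and}\quad(H\cdot c^P(E))^2\ge H^2r(E)^2\rho^2.$$
Moreover $N\cdot c^P(E)\ge0$, with equality if and only if $E$ is null.
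\end{cor}

\begin{proof}
Take $F$ proportional to $H$ and use (S1). If $N\cdot c^P(E)=0$, replace $H$ by
$H+uN$ and let $u\to\infty$ to get $r(E)=0$.
\end{proof}

Write $\cM_\theta(v)\supset\cM^s_\theta(v)$ for the stacks of objects and of stable
objects of class $v$ in $\cP_\theta$, and $M_\theta(v)\supset M^s_\theta(v)$ for
their moduli spaces. The forms $\theta$ fill an open subset of the affine space of
linear forms with value $1$ on the class of a point. Put
$\Lambda_\theta=\Lambda\cap\ker\theta$. The support property has the following
standard consequence (see \cite[\S9]{Bri} or \cite[Lemma 1.8]{NTT1}).

\medskip

(S6) Subobjects in $\cP_\theta$ of objects of class $v$ have only finitely many
classes. For all $\theta'$ near $\theta$ with $\theta'(v)=0$, an object $E$ of class
$v$ lies in $\cP_{\theta'}$ (resp.\ is $\theta'$-stable) if and only if
$E\in\cP_\theta$ and $\theta'(W)\le0$ (resp.\ $<0$) for all $0\ne W\subsetneq E$ in
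$\cP_\theta$.

\medskip

It suffices to prove Theorem \ref{main} for the spaces $M^s_\theta(v)$. Indeed,
Lemma \ref{slice} covers every phase but $1$. Non-null objects of phase $1$ have
negative rank, and the stable ones of class $v$ stay stable, of smaller phase, when
$D$ is moved to $D+\epsilon F$.

\section{Some Vanishing Results}

\begin{pro}\label{van}
Let $A,B\in\cP_\theta$.
\begin{enumerate}
\item[(a)] $\Ext^i(A,B)=0$ unless $0\le i\le2$.
\item[(b)] If $A$ is null and $\theta$-stable, then so are $A\otimes K^{\pm1}$.
\item[(c)] $\Ext^2(A,B)=0$ if $A$ has no non-zero null subobject, or if $B$ has no
non-zero null quotient.
\end{enumerate}
\end{pro}

\begin{proof}
Let $\theta_u=\theta_{P+uN,\rho}$, and let $\phi_u^\pm$ denote the extreme
Harder--Narasimhan phases for $\sigma_{P+uN,F}$. Then
$\cP_{\theta_1}=\cP_\theta\otimes K^{-1}$ and:
\begin{equation}\label{deriv}
\frac{d}{du}\theta_u(w)=-N\cdot c^{P+uN}(w).
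\end{equation}
We claim that:
\begin{equation}\label{phases}
\phi_u^+(A)\le\tfrac12\le\phi_u^-(B\otimes K^{-1})\quad\mbox{for }0\le u\le1.
\end{equation}
Suppose first that we move $P$ in an ample direction instead of $N$. Whenever
$\phi_u^+(A)=1/2$, the phases of the stable factors of the top Harder--Narasimhan
factor are strictly decreasing, by \eqref{deriv} and Corollary \ref{bog}. Hence
$\phi^+_{u'}(A)<1/2$ for $u'$ slightly larger than $u$, and the continuous function
$\phi_u^+(A)$ never exceeds $1/2$. Letting the direction tend to $N$ gives the first
inequality. The second is obtained in the same way, moving backwards from $P+N$.

By Serre duality, $\Ext^i(A,B)^*=\Hom(B\otimes K^{-1},A[2-i])$, so (a) follows. If
$A$ is stable and non-null, the first inequality in \eqref{phases} is strict for
small $u>0$. If $B$ is stable and non-null, the second is strict for $u<1$ near $1$.
In either case $\Ext^2(A,B)=0$.

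For (b), note that $\theta_u(w)$ is independent of $u$ if $w$ is null. So the set of
$u\in\bR$ for which $A$ is $\theta_u$-stable is open. At a limit point, $A$ lies in
$\cP_{\theta_u}$, and its stable factors are null by Corollary \ref{bog}. They
therefore stay in the nearby slices, so there is only one factor. Thus the set is
all of $\bR$, and we take $u=\pm1$.

For (c), suppose $A$ has no null subobject. We may assume that $B$ is stable and, by
the above, null. Then $\Hom(B\otimes K^{-1},A)=0$ by (b). The other case is
symmetric.
\end{proof}

\begin{cor}\label{smooth}
If $v$ is non-null and $M^s_\theta(v)\ne\emptyset$, then $M^s_\theta(v)$ is smooth of
dimension $1-\chi(v,v)$. If also $r\ne0$, then $\Delta(v)\ge0$.
\end{cor}

\begin{proof}
The obstruction space $\Ext^2(E,E)$ vanishes. If $r\ne0$, the trace gives
$\ext^1(E,E)\ge h^1(\cO_S)=1-\chi(\cO_S)$. Then
$\Delta(v)\ge(r^2-1)\chi(\cO_S)\ge0$ by \eqref{RR}.
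\end{proof}

Our tool for showing that a moduli space is empty is:

\begin{lem}\label{empty}
Let $L$ be a line bundle such that $B=c_1(L)-P$ is rational and ample, with
$\rho^2<B^2\le N\cdot B$. Then $\chi(L,E)\le0$ for all $E\in\cP_\theta$.
\end{lem}

\begin{proof}
Take $F$ proportional to $B$. By (S5), $L$ is stable, and its phase exceeds $1/2$
because $\theta(L)=(B^2-\rho^2)/2>0$. So $\Ext^i(L,E)=0$ for $i\le0$. Since
$F\cdot(B-N)\le0$, the object $L\otimes K[1]$ lies in $\cA_{P,F}$. So
$\Ext^i(L,E)^*=\Hom(E,L\otimes K[2-i])=0$ for $i\ge2$.
\end{proof}

\section{Irreducibility}

Say that $\theta$ is {\it general} if $\Lambda_\theta$ has rank one. A sheaf or
complex on a moduli stack has {\it weight} $j$ if the scalar automorphism $z$ acts on
it by $z^j$.

\begin{thm}\label{irr}
Let $\Lambda_\theta=\bZ w$ with $w$ non-null, and suppose that
$\cM_\theta(mw)\ne\emptyset$ for some $m\ge1$.
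\begin{enumerate}
\item[(a)] $\cM_\theta(mw)$ is smooth and irreducible, and
$\cM_\theta(w)\ne\emptyset$.
\item[(b)] If $m>1$, then $\cM^s_\theta(mw)\ne\emptyset$ if and only if
$\chi(w,w)<0$.
\item[(c)] If $S$ is rational and $\chi(w,w)=0$, then $M_\theta(w)\cong\bP^1$.
\end{enumerate}
\end{thm}

\begin{proof}
All $\Ext^2$ groups vanish on $\cP_\theta$, so the stacks are smooth. Suppose $X$ is
a connected component of $M_\theta(mw)$ that consists of stable objects. It is smooth
and projective of dimension $d=1-m^2\chi(w,w)$. We show that $X=M_\theta(mw)$ and
$m=1$. If $d=0$, then $m=1$, and any two objects of class $w$ have $\chi=1$, hence
are isomorphic. So assume $d\ge1$.

\medskip

\nt{\bf Step 1:} $X=M_\theta(mw)$. This is Mukai's argument \cite{Muk}; see also
\cite{ES} and \cite[\S4.1]{KLS}. There is a universal object $\cE$ of weight one over
some $\mu_n$-gerbe $\cX\to X$. The gerbe has the resolution property, and we identify
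$H^*(\cX,\bQ)$ with $H^*(X,\bQ)$ by pull-back. Let $\pi$ be the projection from
$S\times\cX$ to $\cX$.

For $G\in\cM_\theta(mw)$, the complex $R\mathcal Hom_\pi(\cE,G)$ is represented by a
map of vector bundles $V^0\to V^1$, and $V_G:=[V^1]-[V^0]$ has rank $d-1$. The map is
injective on the fiber at $E$ unless $E\cong G$. At $E=G$ the kernel is a line, and
the derivative is, up to sign, the isomorphism:
$$\Ext^1(G,G)\to\Hom(\Hom(G,G),\Ext^1(G,G)).$$
So the degeneracy locus is a reduced point if $G\in X$, and is empty otherwise. By
the Porteous formula, $\int_Xc_d(V_G)$ is $1$ or $0$ accordingly. But $\ch(V_G)$
depends only on $\ch(G)$, by Grothendieck--Riemann--Roch. Hence every $G$ lies in
$X$, and $\int_Xc_d(V_G)=1$.

\medskip

\nt{\bf Step 2:} $m=1$. A virtual bundle $W$ of rank $e\ge0$ satisfies:
$$\lambda_t(W)=\sum_{i\ge0}\gamma^i(W-e)\,t^i(1+t)^{e-i},$$
and $\ch\gamma^i(W-e)$ is $c_i(W)$ plus terms of higher degree. The summands with
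$i\le e$ are polynomials in $t$ of degree at most $e$, so:
\begin{equation}\label{lambda}
\ch\lambda^j(W)=\pm c_{e+1}(W)+(\mbox{higher degree})\quad\mbox{for }j>e.
\end{equation}

Suppose a prime $p$ divides $m$. Choose $G_0\in K(S)$ of class $(m/p)w$ and let
$W=-[R\mathcal Hom_\pi(\cE,G_0)]$. This has weight $-1$ and rank $e$ with $pe=d-1$,
and $\ch(pW)=\ch(V_G)$. Choose $j>e$ divisible by $n$. Since
$\lambda_t(pW)=\lambda_t(W)^p$, we have:
$$\lambda^{pj}(pW)=(\lambda^jW)^p+pz$$
for a class $z$. All three terms have weight zero modulo $n$, so they descend to $X$.
By \eqref{lambda} and Step 1, the left side has Euler characteristic $\pm1$. The
Chern character of $(\lambda^jW)^p$ starts in degree at least $p(e+1)>d$, so it
vanishes. Thus $\pm1=p\chi(X,z)$, which is absurd.

\medskip

Now (a) follows by induction on $m$. For $m=1$ all objects are stable, and Step 1
applies. For $m>1$, Step 2 shows that each connected component contains a strictly
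semistable object, hence a non-trivial direct sum $E_1\oplus E_2$. By induction
$\cM_\theta(w)$ contains an object $E_0$, and each $E_i$ is connected to a sum of
copies of $E_0$. So each component contains $E_0^{\oplus m}$.

For (b), let $\chi(w,w)<0$. The stack of extensions of objects of classes $m_1w$ and
$m_2w$, with $m_1+m_2=m$, has dimension
$-(m^2-m_1m_2)\chi(w,w)<\dim\cM_\theta(mw)$, so stable objects exist. If
$\chi(w,w)=1$, then $E_0^{\oplus m}$ is rigid. If $\chi(w,w)=0$, then distinct points
of the curve $M_\theta(w)$ have no extensions, and sums of $m$ distinct points form
an open substack. In these two cases irreducibility leaves no room for stable
objects.

For (c), the curve $X=M_\theta(w)$ has a universal family, since its Brauer group
vanishes. As in Step 1, the diagonal of $X\times X$ has class
$-c_1(R\mathcal Hom_\pi(\cE_1,\cE_2))$. Since $S$ has no odd cohomology,
Grothendieck--Riemann--Roch shows that this class has no component in
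$H^1(X)\otimes H^1(X)$. So $X$ has genus zero.
\end{proof}

By (S6), any $\cM^s_\theta(v)$ is open in $\cM_{\theta'}(v)$ for a nearby general
$\theta'$. This proves Theorem \ref{main}(a). If $v$ is primitive, choose
$G\in K(S)$ with $\chi(G,v)=1$. Then $\det R\mathcal Hom_\pi(G,\cE)$ has weight one,
so the moduli space is fine.

\section{Families and Walls}

Fix a non-null class $v$ with $r\ge0$ that is the class of a stable object in some
slice. Fix an ample divisor $H$, and let:
$$\Omega_v=\{\theta\mid\theta(v)=0,\ H\cdot c^P(v)>0\},\qquad\kappa_v=\kappa(v,-).$$

$\bullet$ If $r>0$, put $\mu=c_1/r$ and $\delta=\Delta(v)/r^2\ge0$. Then $A=\mu-P$ is
an affine coordinate on $\Omega_v$, and $\rho^2=A^2-\delta$. Thus $\Omega_v$ is the
convex set of all $A$ in the positive cone with $A^2>\delta$. Adding $u\kappa_v$ to
$\theta$ adds $urN$ to $A$.

\medskip

$\bullet$ If $r=0$, then $\Omega_v=\{P\cdot c_1=\ch_2\}\times\{\rho>0\}$. Adding
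$u\kappa_v$ to $\theta$ fixes $P$ and adds $2uN\cdot c_1$ to $\rho^2$. This is the
direction of increasing $t$ in \cite{AB}.

\medskip

In both cases $\Omega_v$ is connected, and is preserved by adding $u\kappa_v$ for
$u\ge0$. A {\it general path} is a piecewise linear path in $\Omega_v$, with general
vertices, on which $\Lambda_\theta$ always has rank at most two. The excluded points
lie in countably many subspaces of codimension two, so general paths are obtained by
perturbation. By (S6), the stack $\cM^s_\theta(v)$ changes at only finitely many
points of such a path, and there $\Lambda_\theta$ has rank two.

\begin{defi}
For irreducible moduli stacks, write $\cX\sim\cY$ if they have non-empty open
substacks that are isomorphic, compatibly with the scalar automorphisms.
\end{defi}

The next lemma adapts an argument of Schofield for quivers \cite{Sch1}.

\begin{lem}\label{generic}
Let $E$ be a general member of a family in $\cP_\theta$, over a smooth variety $U$,
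with surjective Kodaira--Spencer maps. Suppose $E$ has no non-zero null subobject.
Then for every exact sequence $0\to W\to E\to Q\to0$ in $\cP_\theta$, the map
$\Ext^1(E,Q)\to\Ext^1(W,Q)$ is zero. In particular:
$$\ext^1(W,Q)\le\ext^2(Q,Q).$$
\end{lem}

\begin{proof}
The possible $W$ form a bounded family, by (S2) and (S6). Since negative Ext groups
vanish, the morphisms $i:W\to E_u$ are parametrized by a scheme $Y$ of finite type
over $U$. By generic smoothness, $Y$ has a finite stratification whose strata are
either smooth over $U$ or do not dominate $U$.

So for general $u$, every $\xi\in\Ext^1(E,E)$ extends to a first-order deformation of
every such $i$. This gives $\xi'\in\Ext^1(W,W)$ with $\xi\circ i=i[1]\circ\xi'$.
Hence the composition:
$$\Ext^1(E,E)\to\Ext^1(E,Q)\to\Ext^1(W,Q)$$
is zero. The first map is onto, since $\Ext^2(E,W)=0$. So the second is zero, and
$\Ext^1(W,Q)$ injects into $\Ext^2(Q,Q)$.
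\end{proof}

\begin{cor}\label{sign}
If moreover $\Hom(E,E)=\bC$, the objects $W,Q$ are non-zero, and $Q$ has no non-zero
null subobject, then $\kappa(E,W)<0$.
\end{cor}

\begin{proof}
The lemma gives $\Ext^1(W,Q)=0$, so $\chi(W,Q)\ge0$. Since $\Hom(E,E)=\bC$, we have
$\Hom(Q,W)=0$ and $\Ext^1(Q,W)\ne0$. Also $\Ext^2(Q,W)=0$, so $\chi(Q,W)<0$. Finally,
$\kappa(E,W)=\chi(Q,W)-\chi(W,Q)$.
\end{proof}

Now fix $\theta\in\Omega_v$ with $\Lambda_\theta$ of rank two. Let
$\theta_\pm=\theta\pm\epsilon\psi$, where $\psi(v)=0$ and
$\psi|_{\Lambda_\theta}\ne0$, and put $\cM_\pm=\cM^s_{\theta_\pm}(v)$. By (S6), these
stacks depend only on the ray spanned by $\psi|_{\Lambda_\theta}$.

\begin{pro}\label{transverse}
Suppose $\kappa_v|_{\Lambda_\theta}\ne0$, and take $\psi=\kappa_v$. Then $\Ext^2$
vanishes on $\cP_\theta$. If $\cM_-\ne\emptyset$, then
$\cM^s_\theta(v)\ne\emptyset$, and hence $\cM_-\sim\cM_+$.
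\end{pro}

\begin{proof}
A non-zero null class in $\Lambda_\theta$ would be independent of $v$ and killed by
$\kappa_v$. So there is none, and Proposition \ref{van} applies. A proper non-zero
subobject of a general $E\in\cM_-$ would have $\kappa_v>0$ by (S6), and $\kappa_v<0$
by Corollary \ref{sign}. So $E$ is $\theta$-stable.
\end{proof}

\begin{defi}
In the situation of Proposition \ref{transverse}, $\theta$ is {\it collapsing} if
$\cM_-=\emptyset$ and $\cM_+\ne\emptyset$.
\end{defi}

At the other walls, $\cM_+$ and $\cM_-$ may have no object in common. The last two
cases below are modeled on the spherical and Hilbert--Chow walls of \cite{BM2}.

\begin{pro}\label{parallel}
Suppose $\kappa_v|_{\Lambda_\theta}=0$ and one of $\cM_\pm$ is non-empty. Then both
are non-empty, and $\cM_+\sim\cM_-$. Moreover, one of the following holds:
\begin{enumerate}
\item[(i)] $\cM^s_\theta(v)\ne\emptyset$;
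\item[(ii)] $\cM_\pm\sim\cM^s_\theta(v-k[T])$ for some $k>0$ and null
$\theta$-stable $T$;
\item[(iii)] $\chi(v,T)=-1$ for some null $\theta$-stable $T$.
\end{enumerate}
\end{pro}

\begin{proof}
Say $\cM_+\ne\emptyset$. The form $\chi$ is symmetric on $\Lambda_\theta$. The
classes of null objects of $\cP_\theta$ lie on a single ray, on which $\psi\ne0$. We
treat the case $\psi>0$ on this ray. The other case follows by reversing all arrows,
in this proof and in Lemma \ref{generic}.

Let $E\in\cM_+$ be general. It has no null subobject. If it is $\theta$-stable, we
are in case (i). Otherwise there is an exact sequence:
$$0\to W\to E\to T\to0$$
with $T$ stable and $W\ne0$. By Corollary \ref{sign}, $T$ is null. Its first Chern
class $c$ is orthogonal to $N$, so $c^2$ is even, and $c^2\le0$ by the Hodge index
theorem. By Proposition \ref{van}(b), $\ext^2(T,T)\le1$, with equality exactly when
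$T\cong T\otimes K$. So $\chi(T,T)=-c^2$ is $2$ or $0$.

\medskip

\nt{\bf The case $\chi(T,T)=2$.} Here $T$ is spherical. It is the only null stable
object of $\cP_\theta$, since any other would have positive Euler pairing with $T$.
The map $\Ext^1(E,T)\to\Ext^1(W,T)$ is injective because $\Ext^1(T,T)=0$, and is zero
by Lemma \ref{generic}. So $\RHom(E,T)=\bC^k$ with $k=\chi(v,T)>0$.

Let $\tau$ be the inverse of the spherical twist in $T$ \cite{ST}. The object
$E_0=\tau E$ satisfies $\RHom(E_0,T)=\bC^k[-1]$, and we have exact sequences in
$\cP_\theta$:
$$0\to E_0\to E\to T^{\oplus k}\to0,\qquad0\to T^{\oplus k}\to\tau^2E\to E_0\to0.$$
Since $\tau$ is an equivalence, $\Hom(E_0,E_0)=\bC$, and $E_0$ is a general member of
a family as in Lemma \ref{generic}. It has no null subobject or quotient. By
Corollary \ref{sign}, it is $\theta$-stable.

Next, $\Hom(\tau^2E,T)=0$. So every proper subobject of $\tau^2E$ is null, and
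$\tau^2E\in\cM_-$. The equivalences $\tau$ and $\tau^2$ act on families, and give
$\cM_+\sim\cM^s_\theta(v-k[T])\sim\cM_-$.

\medskip

\nt{\bf The case $\chi(T,T)=0$.} Here $c$ is a positive multiple of $N$. So
$\chi(G,T)=-c^P(G)\cdot c$ is negative for non-null $G\in\cP_\theta$, and is zero for
null $G$. Lemma \ref{generic} gives:
$$0>\chi(v,T)=\hom(W,T)-\ext^1(W,T)\ge-\ext^2(T,T)\ge-1.$$
Thus $\chi(v,T)=-1$, $\Hom(W,T)=0$ and $T\cong T\otimes K$. Put $n=[T]$. This class
is primitive, and $E$ has exactly one non-null stable factor, of class $v-ln$ for
some $l\ge1$.

Let $d=1-\chi(v,v)$. The non-null factor is the socle of $W$, so $W$ has only scalar
endomorphisms. Also $\Ext^2(W,W)=0$, so $W$ depends on at most $1-\chi(W,W)=d-2$
parameters. Since $\ext^1(T,W)=\ext^1(W,T)=1$, the pair $(W,T)$ determines $E$. As
$E$ is general, $M^s_\theta(n)$ must contain a smooth locally closed surface $Y$.

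Take $E_0\in M^s_\theta(v-ln)$ and an unordered set of $l$ distinct points
$T_i\in Y$. These data form a variety of dimension $d$. The groups $\Ext^1(T_i,E_0)$
and $\Ext^1(E_0,T_i)$ are one-dimensional, so there are unique objects:
$$0\to E_0\to E_+\to\bigoplus T_i\to0,\qquad0\to\bigoplus T_i\to E_-\to E_0\to0$$
whose extension classes have all components non-zero. All proper quotients of $E_+$
and all proper subobjects of $E_-$ are null, so $E_\pm\in\cM_\pm$. We get morphisms
from our variety to the two irreducible $d$-dimensional moduli spaces. They are
injective, since the data are the stable factors of $E_\pm$. Hence they are
birational. Both gerbes are trivial because $v$ is primitive, so $\cM_+\sim\cM_-$.
\end{proof}

Together, the two propositions give:

\begin{cor}\label{walk}
Follow a general path from a point at which $\cM^s_\theta(v)\ne\emptyset$. The stack
stays the same up to $\sim$ until it becomes empty. It can only become empty by
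crossing a collapsing point from the side of $\theta+\epsilon\kappa_v$ to the side of
$\theta-\epsilon\kappa_v$. \qed
\end{cor}

\section{Elliptic Ruled Surfaces}

Here we prove Theorem \ref{main}(b) when $N^2=0$, which covers the irrational
surfaces. For rational surfaces, (b) will follow from (c). By (S4) we may assume
$r\ge0$.

\begin{lem}\label{far}
Suppose $N^2=0$ and $\Gamma\subset\Omega_v$ is compact. Then $\Gamma+u\kappa_v$
contains no collapsing point for $u\gg0$.
\end{lem}

\begin{proof}
At a point $(P,\rho)$ of $\Gamma+u\kappa_v$, put:
$$x=N\cdot c^P(v)>0,\qquad y=H\cdot c^P(v),\qquad a=\tfrac12(H\cdot N)\rho^2.$$
The formulas at the start of \S5 show that $x$ and $xy-ar^2$ are independent of $u$,
while $a\to\infty$ uniformly on $\Gamma$.

Let $w_i$ be the classes of the non-null stable factors of an object of class $v$,
with invariants $r_i,x_i,y_i$. Then $\sum r_i=r$, $\sum x_i=x$ and $\sum y_i\le y$.
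Corollary \ref{bog}, for the ample class $H+(y_i/x_i)N$, gives $x_iy_i\ge ar_i^2$.
Since $\kappa_v(w_i)=rx_i-r_ix$, we get:
$$\sum_i\frac{\kappa_v(w_i)^2}{x^3}\le\sum_i\frac{(r_i-rx_i/x)^2}{x_i}
=\sum_i\frac{r_i^2}{x_i}-\frac{r^2}x\le\frac{xy-ar^2}{ax}.$$
So the integers $\kappa_v(w_i)$ all vanish for $u\gg0$. But at a collapsing point,
each object of $\cM_+$ has a subobject with $\kappa_v<0$.
\end{proof}

Take two points of $\Omega_v$ with non-empty stable moduli spaces, and join them by a
path $\Gamma$. Move from the first point in the direction $\kappa_v$ for a long time
$u$, then along $\Gamma+u\kappa_v$. Move from the second point in the direction
$\kappa_v$ to the same endpoint. After a small perturbation these are general paths.
By Corollary \ref{walk} and Lemma \ref{far}, the birational type is constant on both.
This proves (b).

\section{Rational Surfaces}

Now let $S$ be rational. Put $\cN(g,h)=[\Mat_h^{\,g}/\GL_h]$, the stack of
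$h$-dimensional representations of the quiver with one vertex and $g$ loops. Call a
$\bG_m$-gerbe $\cX$ {\it standard} if $\cX\sim\cN(g,h)$ for some $g,h$. We use the
main theorem of \cite{Sch2}, that Schur roots are ``reducible to matrix normal
form'':

\begin{thm2}[Schofield]
Suppose the general representation of a finite quiver with dimension vector $\alpha$
has only scalar endomorphisms. Then the stack of representations is $\sim\cN(g,h)$,
where $h=\gcd(\alpha)$ and $g=1-\langle\alpha,\alpha\rangle/h^2$.
\end{thm2}

\nt The only oriented cycles in our quivers will be loops. These can be removed, up
to $\sim$, by replacing a vertex with $g$ loops by two vertices joined by $g+1$
parallel arrows.

\begin{lem}\label{index}
If $v$ is non-null of divisibility $m$ and $\cM^s_\theta(v)\sim\cN(g,h)$, then $h=m$
and $g=1-\chi(v,v)/m^2$.
\end{lem}

\begin{proof}
This is the usual weight argument (cf.\ \cite{KS}). On a smooth irreducible moduli
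stack, consider the group of ranks of perfect complexes of weight one. It is
invariant under $\sim$, since coherent sheaves extend from open substacks. If some
point has automorphism group $\GL_n$, the ranks are divisible by $n$. Indeed, taking
determinants shows that a representation of $\GL_n$ of weight one has dimension
divisible by $n$.

So the group is $h\bZ$ for $\cN(g,h)$. We may take $\theta$ general. Then
$\cM_\theta(v)$ contains some $E_0^{\oplus m}$, by Theorem \ref{irr}, and carries
complexes of rank $\chi(G,v)$ for all $G\in K(S)$. Its group is therefore $m\bZ$.
The value of $g$ follows by comparing dimensions.
\end{proof}

Theorem \ref{main}(c) is thus a consequence of:

\begin{thm}\label{standard}
If $v$ is non-null, then every non-empty $\cM^s_\theta(v)$ is standard.
\end{thm}

By Theorem \ref{irr}, this holds if $\chi(v,v)\ge0$: then $v$ is primitive, and the
moduli space is a point or an open subset of $\bP^1$. Standardness is unaffected by
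tensoring with a line bundle. It is also unaffected by the duality (S4), since
matrices can be transposed. The inductive step is the following description of a
collapsing wall.

\begin{pro}\label{collapse}
Let $\theta$ be collapsing for $v$. Then $v=\sum_{i=1}^km_iw_i$, where $k\ge2$,
$m_i>0$, the $w_i\in\Lambda_\theta$ are primitive and pairwise non-proportional, and:
$$\chi(w_i,w_j)=0\ge\chi(w_j,w_i)\quad\mbox{for }i<j.$$
Each index is of one of three types:
\begin{enumerate}
\item[(I)] $\chi(w_i,w_i)=1$ and $\cM^s_\theta(w_i)\ne\emptyset$;
\item[(II)] $\chi(w_i,w_i)=0$ and $\cM^s_\theta(w_i)\ne\emptyset$;
\item[(III)] $\chi(w_i,w_i)<0$ and $\cM^s_\theta(m_iw_i)\ne\emptyset$.
\end{enumerate}
For $i$ of type {\rm(I)} and $v'=v-m_iw_i$, we have:
\begin{equation}\label{root}
m_i\le-\chi(v',w_i)-\chi(w_i,v').
\end{equation}
If $\cM^s_\theta(m_iw_i)$ is standard for all $i$ of type {\rm(III)}, then $\cM_+$ is
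standard.
\end{pro}

\begin{proof}
The stack $\cM_\theta(v)$ is smooth. Let $\cC$ be its component containing $\cM_+$,
and choose a polystable object $\bigoplus S_a^{\oplus\alpha_a}\in\cC$ whose
automorphism group has least dimension. Let $Q$ be the quiver with $\ext^1(S_a,S_b)$
arrows from $a$ to $b$. We use the Luna slice theorem \cite{AHR}: \'etale locally
over the good moduli spaces, $\cC$ is the stack of representations of $Q$ of
dimension $\alpha$, near the origin.

By minimality, every semisimple representation of dimension $\alpha$ is fixed by
$\prod\GL_{\alpha_a}$. So no oriented cycle of $Q$ passes through two distinct
vertices, and $\alpha_a=1$ at each vertex with a loop.

Suppose that two distinct $S_a,S_b$ have proportional classes. There are equally many
arrows between them in each direction, hence none. So their common ray is isotropic
for $\chi$, and by Theorem \ref{irr}(b) both classes are its primitive generator.
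Grouping the factors by rays gives the classes $m_iw_i$ and the three types. The
number of arrows from $a$ to $b\ne a$ is $-\chi(S_a,S_b)$, so the absence of cycles
gives the required ordering.

The general representation of dimension $\alpha$ has only scalar automorphisms, as do
the objects of $\cM_+$. Hence $k=1$ would force a single factor with $\alpha_a=1$,
whereas $\cM^s_\theta(v)$ is empty. If \eqref{root} failed, then at the corresponding
vertex the kernel of the outgoing maps would not lie in the image of the incoming
maps. A simple summand would then split off from every representation. This proves
\eqref{root}.

\medskip

Let $\cG_i\subset\cM_\theta(m_iw_i)$ be the irreducible open substack that consists,
according to type, of:

$\bullet$ the sum of $m_i$ copies of the rigid stable object of class $w_i$,

$\bullet$ the sums of $m_i$ distinct stable objects of class $w_i$, or

$\bullet$ the stable objects.

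\nt Let $\cF$ be the stack of filtered objects $F_1\subset\dots\subset F_k$ in
$\cP_\theta$ with graded pieces $G_i\in\cG_i$. We have $\Hom(G_i,G_j)=0$ for
$i\ne j$, so such a filtration is unique. We have $\RHom(G_i,G_j)=0$ for $i<j$, so it
deforms uniquely with $F_k$. Thus $\cF$ is an open substack of $\cM_\theta(v)$, and
it meets $\cC$.

The map $\cF\to\prod\cG_i$ is a tower of vector bundles with fibers
$\Ext^1(G_j,F_{j-1})$. So $\cF$ is irreducible and $\cF\sim\cM_+$. These bundles are
filtered, with graded pieces $\Ext^1(G_j,G_i)$. Shrink $\prod\cG_i$ until it has an
affine good moduli space. Then all stages of the tower are cohomologically affine,
and the filtrations split. Hence:
\begin{equation}\label{total}
\cM_+\sim\mbox{the total space of }\bigoplus_{i<j}\Ext^1(G_j,G_i)
\mbox{ over }\prod\cG_i.
\end{equation}

Put $g_i=1-\chi(w_i,w_i)$. Then $\cG_i\sim\cN(g_i,m_i)$. For type (I) both are
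$B\GL_{m_i}$. For type (II), use $\cM^s_\theta(w_i)\sim\cN(1,1)$ and diagonalize a
general matrix. For type (III), use the hypothesis and Lemma \ref{index}. Let $V_i$
be the tautological bundle on $\cN(g_i,m_i)$.

On a product of two $\bG_m$-gerbes, vector bundles of weight $(-1,1)$ and equal rank
are isomorphic over an open set, since over the generic point they are modules over a
central simple algebra. Apply this to the gerbes of stable factors of $G_j$ and of
$G_i$, and sum over the factors. We find that generically:
$$\Ext^1(G_j,G_i)\cong\Hom(V_j,V_i)^{\oplus a_{ji}},\qquad a_{ji}=-\chi(w_j,w_i).$$
So \eqref{total} is, up to $\sim$, the stack of representations of dimension $(m_i)$
of the quiver with $g_i$ loops at $i$ and $a_{ji}$ arrows from $j$ to $i$. Schofield's
theorem applies.
\end{proof}

\nt{\bf Proof of Theorem \ref{standard}:} We may assume $\chi(v,v)<0$ and $r\ge0$.
There are four steps, and in the first three we assume $S\ne\bP^2$.

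\medskip

\nt{\bf Step 1:} For $r>0$, find a point $A_1\in\Omega_v$ with empty moduli space.

\nt{\bf Step 2:} Treat non-zero rank by moving toward $A_1$.

\nt{\bf Step 3:} Deduce the case of rank zero.

\nt{\bf Step 4:} Deduce the case of the plane.

\medskip

\nt{\bf Proof of Step 1:} Write $S$ as an iterated blow-up of a Hirzebruch surface,
with fiber class $f$ and total exceptional classes $e_i$. Then $f^\perp\subset\Pic(S)$
is spanned by $f$ and the $e_i$, with $N\cdot f=2$ and $N\cdot e_i=1$. Choose a line
bundle $L$ so that $\eta=\mu-c_1(L)$ satisfies:
\begin{equation}\label{eta}
-1<\eta\cdot f\le0\quad\mbox{and}\quad-1<\eta\cdot e_i\le0\ \mbox{ for all }i.
\end{equation}
With $s=(\eta^2-\delta)/2$, we have $\chi(L,v)/r=1+N\cdot\eta/2+s$. Replacing $L$ by
$L(-f)$ preserves \eqref{eta} and adds $1+\eta\cdot f>0$ to this number. So we may
assume that $\chi(L,v)>0$.

For positive rational $b,u$, set:
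$$B=bH+uf,\qquad A_1=\eta+B.$$
The corresponding $P$ is $c_1(L)-B$, and $\rho^2=B^2+2(B\cdot\eta+s)$. Fix $b$ as
follows.

$\bullet$ If $\eta\cdot f<0$, take $-\eta\cdot f<bH\cdot f<1$.

$\bullet$ If $\eta\cdot f=0$, then $\eta^2\le0$ and $\delta>0$, so $s<0$. Take $b$ so
small that $bH\cdot f<1$ and $bH\cdot\eta+s<0$.

\nt In both cases $A_1\cdot f>0$, and for $u\gg0$ we have $A_1\in\Omega_v$ and
$\rho^2<B^2\le N\cdot B$. By Lemma \ref{empty}, there is no semistable object of
class $v$ at $A_1$. By (S6), there is none near $A_1$ either.

We claim that, for $u\gg0$, the following hold for all $c\in\Pic(S)$ that have
positive degree on every ample class:

\medskip

$(*)$ If $c^2>0$, then $A_1\cdot c>\Delta(v)$.

$(**)$ If $c^2=-1$, $N\cdot c>0$ and $\mu\cdot c\in\bZ$, then $(A_1+N/2)\cdot c>0$.

\medskip

Suppose first that $y=f\cdot c\ge1$, which is automatic in $(*)$. For any
$\bR$-divisor $X$ with $x=X\cdot f>0$, the class $X/x-c/y$ lies in $f^\perp$ and so
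has non-positive square. That is:
$$2X\cdot c\ge\frac yxX^2+\frac xyc^2.$$
For $X=A_1$ and $X=A_1+N/2$, the number $x$ is fixed while $X^2\to\infty$ with $u$.
This proves both claims, uniformly in $c$.

If $f\cdot c=0$ in $(**)$, then $c=e+jf$, where $e$ is some $e_i$ or $f-e_i$. Here
$N\cdot c=1+2j$, so $j\ge0$. By \eqref{eta}, $\eta\cdot c>-1-j$. Since $\eta\cdot c$
is an integer, it is at least $-j$. So $(A_1+N/2)\cdot c\ge B\cdot c+\frac12>0$.

\medskip

\nt{\bf Proof of Step 2:} We use induction on $\Delta(v)\ge0$, over all classes of
non-zero rank. Duality lets us take $r>0$. Perturb the given point of $\Omega_v$ so
that the segment from it toward $A_1$ is a general path, and follow the segment. By
Corollary \ref{walk} we reach a collapsing point $\theta$, with coordinate $A$, and
it suffices to show that $\cM_+$ is standard there. By Proposition \ref{collapse} and
induction, it is enough to prove:

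\medskip

{\it Each class $m_iw_i$ of type {\rm(III)} has non-zero rank and
$\Delta(m_iw_i)<\Delta(v)$.}

\medskip

On $\Lambda_\theta$ we have $\Delta(w,w')=c^P(w)\cdot c^P(w')-rr'\rho^2$. If $w_i$
has rank $r_i\ne0$, then $\Delta(w_i)\ge0$, so $c^P(w_i)$ lies in the positive cone
with square at least $r_i^2\rho^2$. For two such classes, the Hodge index theorem
gives $\Delta(w_i,w_j)\ge0$, and equality would make them proportional.

Let $v'$ be the sum of the $m_iw_i$ of non-zero rank. It follows that each of these
has $\Delta(m_iw_i)\le\Delta(v')$, strictly so if there is more than one. In
particular we are done if $v'=v$.

Otherwise $v=v'+nw$, where $w$ is the unique $w_i$ of rank zero and $n$ is its
multiplicity. Put $c=c_1(w)$. Then $\kappa_v(w)=rN\cdot c>0$, so by Corollary
\ref{walk} the value $\theta(w)$ decreases as we cross. This value differs from
$A\cdot c$ by a constant. Hence:
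\begin{equation}\label{down}
A\cdot c>A_1\cdot c.
\end{equation}
We also have:
\begin{equation}\label{disc}
\Delta(v)=\Delta(v')+2n\Delta(v',w)+n^2c^2,\qquad c^2=-\chi(w,w)\ge-1.
\end{equation}

Suppose $c^2\ge0$. Then $\Delta(v',w)=c^P(v')\cdot c>0$, so $\Delta(v')<\Delta(v)$.
Moreover:
$$rA\cdot c=\Delta(v',w)+nc^2\le\Delta(v).$$
By \eqref{down} and $(*)$ we must have $c^2=0$. So $w$ is of type (II), and we are
done.

Suppose $c^2=-1$, so that $w$ is of type (I). Then \eqref{root} says that
$n\le2\Delta(v',w)$, and \eqref{disc} gives $\Delta(v')\le\Delta(v)$. We are done
unless equality holds and $k=2$.

In that event $\chi(v',w)$ and $\chi(w,v')$ are non-positive, one of them is zero,
and the first exceeds the second by $rN\cdot c>0$. So $\chi(v',w)=0$ and
$n=-\chi(w,v')$, which gives $\chi(w,v)=0$. By \eqref{RR}:
$$0=\frac{\chi(w,v)}r=-\Bigl(A+\frac N2\Bigr)\cdot c
=\chi(\cO_S,w)-N\cdot c-\mu\cdot c.$$
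Thus $\mu\cdot c\in\bZ$, and \eqref{down} gives $(A_1+N/2)\cdot c<0$. This
contradicts $(**)$.

\medskip

\nt{\bf Proof of Step 3:} Let $r=0$ and $c=c_1(v)$, so that $c^2>0$ and
$N\cdot c>0$. We use induction on $H\cdot c$. Let $n$ be the divisibility of $c$ in
the unimodular lattice $\Pic(S)$, and put $\chi=\chi(\cO_S,v)$. Twisting changes
$\chi$ by any multiple of $n$, and duality changes its sign. So we may assume:
$$0\le\chi\le n/2\le N\cdot c/2.$$

Suppose the stable moduli space is empty at some general point of $\Omega_v$. Then a
general path to that point meets a collapsing wall. In Proposition \ref{collapse},
each $m_iw_i$ either has non-zero rank or equals $\lambda v$ with $0<\lambda<1$. We
are done by Step 2 and induction.

So assume that $\cM^s_\theta(v)\ne\emptyset$ for all general $\theta\in\Omega_v$. By
Corollary \ref{walk}, these stacks all agree up to $\sim$. There are three cases.

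\medskip

$\bullet$ {\it $0<\chi<N\cdot c/2$.} Take $B=\lambda(N+\epsilon H)$, with $\epsilon>0$
small and rational, and $B\cdot c=N\cdot c/2-\chi$. Then $\lambda$ is less than $1/2$
and bounded away from it, so $B^2\le N\cdot B$. For $P=-B$ and small $\rho$, we have
$\theta\in\Omega_v$. Lemma \ref{empty}, with $L=\cO_S$, shows that the moduli space
is empty at and near $\theta$. This is contrary to our assumption.

\medskip

$\bullet$ {\it $\chi=0$.} Take $B$ rational and ample with $B\cdot c=N\cdot c/2$, and
put $P=-B$ and $\rho^2=B^2$. Then $\theta(v)=0$, and $\cO_S$ is $\theta$-stable by
(S5). Perturb $\theta$, keeping both properties, so that $\Lambda_\theta$ has rank
two. By Proposition \ref{transverse}, there are $\theta$-stable objects $T$ of class
$v$.

These satisfy $\RHom(\cO_S,T)=0$, while $\RHom(T,\cO_S)$ is concentrated in degree
one. Form the universal extension:
\begin{equation}\label{univ}
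0\to\Ext^1(T,\cO_S)^*\otimes\cO_S\to G\to T\to0.
\end{equation}
Since $\Hom(G,\cO_S)=0$, the proper subobjects of $G$ are sums of copies of $\cO_S$.
So $G$ is stable for a nearby $\theta'$ with $\theta'(G)=0>\theta'(\cO_S)$. The
mutation $T\mapsto G$ is an equivalence between the two orthogonals of $\cO_S$, and
lying in either orthogonal is an open condition. Hence
$\cM^s_\theta(v)\sim\cM^s_{\theta'}([G])$. As $G$ has rank $N\cdot c>0$, Step 2
applies.

\medskip

$\bullet$ {\it $\chi=N\cdot c/2$.} Here $n=2\chi$, so $c$ is divisible by $2$.

We first reduce to the case that $c$ is nef. Suppose $c\cdot C<0$ for an integral
curve $C$. Then $C^2<0$, so $C$ and $c$ are independent. By (S3) there is a
$\theta\in\Omega_v$ for which $\cO_C$ is $\theta$-stable, and we perturb it so that
$\Lambda_\theta$ has rank two. Since $\chi(v,\cO_C)>0$, there is no $\theta$-stable
object of class $v$. So case (i) of Proposition \ref{parallel} does not occur. Nor
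does case (iii), as $c$ is even. Case (ii) replaces $v$ by a class of rank zero and
smaller degree, and induction applies.

So let $c$ be nef. Write $v=\chi v_1$, where $v_1$ has Euler characteristic $1$ and
$c_1(v_1)$ is nef and big of $N$-degree $2$. The surface is anticanonical, as
$N^2\ge0$. On an anticanonical rational surface, a nef class of $N$-degree at least
$2$ is base point free \cite[Theorem III.1]{Har}. So $c_1(v_1)$ is the class of a
smooth irreducible curve $C$, of genus $p=C^2/2\ge1$.

Let $T_1$ be a general line bundle of degree $p$ on $C$. It has class $v_1$, and
satisfies:
\begin{equation}\label{nat}
\RHom(\cO_S,T)\mbox{ lies in degree }0,\quad\RHom(T,\cO_S)\mbox{ lies in degree }1.
\end{equation}
We can write $T_1=\cO_C(C-Z)$ with $Z$ effective of degree $p$, and its universal
extension \eqref{univ} is $G_1=\mathcal I_Z(C)$. By (S3), $T_1$ and $G_1$ are stable
for some general $\theta$ and $\theta'$, respectively.

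Universal extension identifies objects $T$ of class $v$ satisfying \eqref{nat} with
pairs $(G,W)$ of the following kind. The object $G$ has class $\chi[G_1]$, satisfies
$\RHom(G,\cO_S)=0$ and $\RHom(\cO_S,G)=\bC^{2\chi}$, and $W\subset H^0(G)$ is a
subspace of dimension $\chi$. The inverse takes the cone of $W\otimes\cO_S\to G$. The
further conditions $T\in\cP_\theta$ and $G\in\cP_{\theta'}$ are open, and they hold
for $T=T_1^{\oplus\chi}$.

By Theorem \ref{irr}(a) and (b), $\cM^s_\theta(v)$ is therefore, up to $\sim$, the
Grassmann bundle of such subspaces $W$ over $\cM^s_{\theta'}(\chi[G_1])$. By Step 2
the base is $\sim\cN(2p,\chi)$. Generically $H^0(G)$ is the sum of two copies of the
tautological bundle, since both have weight one and rank $2\chi$. So we have the
representations of a quiver with two vertices, two parallel arrows and $2p$ loops at
the target. Schofield's theorem applies.

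\medskip

\nt{\bf Proof of Step 4:} On $\bP^2$, the set $\Omega_v$ is a ray in the direction
$\kappa_v$. By Corollary \ref{walk} and (S3), it is enough to treat the moduli of
Gieseker-stable sheaves. Let $E$ be such a sheaf, and let
$\beta:\mathbb F_1\to\bP^2$ be the blow-up of a general point. Let $h$ be the
pull-back of a line. We claim that $\beta^*E$ is Gieseker-stable for $h+\epsilon f$
when $\epsilon>0$ is small and rational.

If $r=0$ this is clear, since the point misses the support. Let $r>0$. The pull-backs
of the slope-stable factors of $E$ are $h$-slope-stable, and have the same $c_1/r$.
They stay stable for $h+\epsilon f$, since the $h$-slopes of their subsheaves are
discrete and the $f$-slopes are bounded above. So $\beta^*E$ is slope-semistable, and
a proper saturated subsheaf $G$ of equal slope has the same $c_1/r$. Then:
$$\frac{\chi(G)}{r(G)}\le\frac{\chi(\beta_*G)}{r(G)}<\frac{\chi(E)}{r(E)},$$
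which proves the claim.

Since $L\beta^*$ is fully faithful, it identifies neighborhoods of $E$ and of
$\beta^*E$ in the two irreducible moduli stacks. The theorem for $\mathbb F_1$ now
gives the theorem for $\bP^2$. \qed

\begin{rem}
For $m\ge5$, Theorem \ref{main}(c) makes the rationality of $M^s_\sigma(v)$
equivalent to the classical rationality problem for matrix invariants, which we do
not address. We have not identified the common birational type on elliptic ruled
surfaces, and we make no claim about null classes.
\end{rem}

\end{document}
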